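\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,upgreek}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\title{A short proof of the error bound in a\\ combinatorial central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W=\sum_{j=1}^n X_{j\pi(j)}$, where the $X_{jk}$ are independent random variables whose means sum to zero along every row and column, and $\pi$ is an independent uniform permutation. Chen and Fang showed that if $\Var(W)=1$, then $W$ is within Kolmogorov distance $451\sum_{j,k}\E|X_{jk}|^3/n$ of the standard normal law. We give a short proof, with $160$ in place of $451$. The characteristic function of $W$ is a permanent, and we estimate it using Laplace expansion and H\"older's inequality. The only outside result needed is Esseen's smoothing inequality.
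\end{abstract}

\section{Introduction and statement of the main result}\label{sec1}

The asymptotic normality of a sum $\sum_j c_{j\pi(j)}$ along a random permutation goes back to Wald and Wolfowitz \cite{WaWo44} and Hoeffding \cite{Ho51}. Von Bahr \cite{Ba76} and Ho and Chen \cite{HoCh78} allowed the entries to be independent random variables, and obtained the right rate of convergence under additional conditions. For real arrays, Bolthausen \cite{Bo84} proved a third-moment bound with an unspecified constant, combining Stein's method with an induction. Chen and Fang \cite{ChFa15} proved such a bound for random arrays, with the constant $451$, by exchangeable pairs and a concentration inequality. Frolov \cite{Fr14} then relaxed the moment assumption. As reported in \cite{Ro22}, Th\`anh \cite{Th13} obtained the constant $90$ in Bolthausen's bound by zero-bias coupling and induction. Roos \cite{Ro22} gave a proof for real arrays by characteristic functions. His bound involves truncated moments and implies the third-moment bound with the constant $164.6\,n/(n-1)$.

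This paper gives a short proof of the theorem of Chen and Fang. It needs no concentration inequality, no truncation, no restandardization of subarrays and no separate treatment of small $n$.

The closest earlier work is \cite{Ro22}, and our outline is the one used there. One shows that the characteristic function $\varphi$ of $W$ nearly solves $\varphi'+t\varphi=0$, an idea due to Tikhomirov \cite{Ti80}, and controls the error by permanents of submatrices, which are in turn bounded through their $2\times2$ blocks. We simplify both of the main steps. First, \cite{Ro22} imports a permanent inequality from a separate paper \cite{Ro19} and then adapts it to submatrices. We use a weaker inequality, Lemma~\ref{l1}, which has a one-paragraph proof covering all submatrices at once. Second, \cite{Ro22} rests on an identity with sums over two, three and four rows, derived by a case analysis. We use the two-term identity \eqref{id} together with the effect \eqref{step} of deleting one row and one column. These two formulas are Fourier versions of the transposition couplings familiar from Stein's method \cite{Bo84,ChFa15}. Random entries, which \cite{Ro22} mentions as a possible extension, require no extra work.

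We write $[n]=\{1,\dots,n\}$ and denote the standard normal distribution function by $\Phi$. The result is as follows.

\begin{theorem}\label{t1}
Let $n\ge2$, and let $X_{jk}$, $j,k\in[n]$, be independent random variables with means $c_{jk}$, variances $\sigma_{jk}^2\ge0$ and finite third absolute moments. Suppose that
\begin{equation}\label{center}
\sum_{k=1}^n c_{jk}=0\quad\text{for all } j,\qquad \sum_{j=1}^n c_{jk}=0\quad\text{for all } k.
\end{equation}
Put $W=\sum_{j=1}^n X_{j\pi(j)}$, where the permutation $\pi$ of $[n]$ is uniformly distributed and independent of the $X_{jk}$.
\begin{enumerate}
\item[(1)] We have $\E W=0$ and
\begin{equation}\label{var}
\Var(W)=\frac1n\sum_{j,k=1}^n\sigma_{jk}^2+\frac1{n-1}\sum_{j,k=1}^n c_{jk}^2 .
\end{equation}
\item[(2)] If $\Var(W)=1$, then
\begin{equation}\label{main}
\sup_{z\in\mathbb R}\bigl|\P(W\le z)-\Phi(z)\bigr|\le160\gamma,
\qquad\text{where}\quad \gamma=\frac1n\sum_{j,k=1}^n\E|X_{jk}|^3 .
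\end{equation}
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of \cite{ChFa15} with a smaller constant. Taking all $\sigma_{jk}=0$ gives Bolthausen's theorem.

\begin{rem}
The constant $160$ was chosen to keep the arithmetic simple. Remark~\ref{r87} shows that the same proof gives $87$ when the numerical estimates are made more carefully.
\end{rem}

Section~\ref{sec2} proves the permanent inequality and applies it to the characteristic functions of the $X_{jk}$. Section~\ref{sec3} derives the differential inequality for $\varphi$ and deduces Theorem~\ref{t1}.

\section{A decay inequality for permanents}\label{sec2}

For an $N\times N$ complex matrix $M$, let
\[
p(M)=\frac1{N!}\sum_{\tau}\prod_{j=1}^N M_{j\tau(j)}
\]
be its normalized permanent, the sum being over all permutations of $[N]$. For the empty matrix, $p(M)=1$. A \emph{block} $q$ of $M$ is a $2\times2$ submatrix, specified by its two rows and two columns. Deleting these rows and columns leaves a matrix $M\setminus q$. Laplace expansion along two rows, averaged over the choice of rows, gives
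\begin{equation}\label{laplace}
p(M)=\avg_{q\subset M}\,p(q)\,p(M\setminus q)\qquad(N\ge2),
\end{equation}
where $\avg$ denotes the average over all blocks of $M$.

\begin{lem}\label{l1}
Let $A$ be an $n\times n$ matrix, $n\ge2$, whose entries have modulus at most $1$. Put $y_q=1-|p(q)|^2\in[0,1]$ and $\bar y=\avg_{q\subset A}y_q$. If $M$ is obtained from $A$ by deleting $r$ rows and $r$ columns, then
\[
|p(M)|\le(2/3)^{\,n\bar y/8-r/2}.
\]
\end{lem}

\begin{proof}
Let $L=2n(n-1)^2$. Each row and each column of $A$ meets exactly $(n-1)\binom n2=L/4$ blocks. Put $Y(M)=\sum_{q\subset M}y_q$. Then
\[
Y(M)\ge Y(A)-2r\cdot L/4=L\,(n\bar y/8-r/2),
\]
so it is enough to show that $|p(M)|\le(2/3)^{Y(M)/L}$ for every square submatrix $M$ of $A$. We use induction on the size of $M$. Sizes $0$ and $1$ are trivial, as $Y(M)=0$. For a block $q$ of a larger $M$, the difference $\Delta_q=Y(M)-Y(M\setminus q)$ is the sum of $y_{q'}$ over the blocks $q'\subset M$ sharing a row or a column with $q$. This relation between blocks is symmetric, and each block is related to at most $L$ blocks. Hence
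\[
0\le\Delta_q\le L,\qquad \avg_{q\subset M}\Delta_q\le L\avg_{q\subset M}y_q .
\]
Now $|p(q)|\le1-y_q/2$, and $(3/2)^x\le1+x/2$ on $[0,1]$ by convexity. So \eqref{laplace} and the induction hypothesis give
\[
(3/2)^{Y(M)/L}|p(M)|
\le\avg_{q\subset M}\Bigl(1-\frac{y_q}2\Bigr)\Bigl(1+\frac{\Delta_q}{2L}\Bigr)
\le\avg_{q\subset M}\Bigl(1-\frac{y_q}2+\frac{\Delta_q}{2L}\Bigr)\le1.\qedhere
\]
\end{proof}

To apply the lemma to the array of Theorem~\ref{t1}, we shuffle its rows and columns. Let $J=(J_1,\dots,J_n)$ and $K=(K_1,\dots,K_n)$ be uniform permutations of $[n]$, independent of each other and of the $X_{jk}$, and set
\[
\xi_{uv}=X_{J_uK_v},\qquad \beta=\|\xi_{uv}\|_3=(\gamma/n)^{1/3},
\]
where $\|\cdot\|_3$ is the $L^3$ norm. The law of the array $(\xi_{uv})$ is invariant under permutations of its rows and of its columns. Given $(J,K)$, its entries are independent with means $c_{J_uK_v}$. Given $(J_1,K_1)$, the indices $J_2$ and $K_2$ are independent and uniform among the remaining rows and columns. So \eqref{center} shows that, for every function $H$ of $(J_1,K_1)$,
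\begin{equation}\label{H}
\E[\xi_{12}H]=\E[\xi_{21}H]=-\frac{\E[\xi_{11}H]}{n-1},\qquad
\E[\xi_{22}H]=\frac{\E[\xi_{11}H]}{(n-1)^2}.
\end{equation}
Put $a=\sum_{j,k}(\sigma_{jk}^2+c_{jk}^2)/n^2$ and $b=\sum_{j,k}c_{jk}^2/(n^2(n-1))$, so that the right-hand side of \eqref{var} is $n(a+b)$. Taking $H=c_{J_1K_1}$ in \eqref{H}, we find
\begin{equation}\label{mom}
\E\xi_{11}^2=a,\qquad \E[\xi_{11}\xi_{12}]=\E[\xi_{11}\xi_{21}]=-b,\qquad \E[\xi_{11}\xi_{22}]=\frac b{n-1}.
\end{equation}

Fix $t\in\mathbb R$ and let $A=(\E e^{\ii tX_{jk}})_{j,k\in[n]}$. Define
\[
\alpha_{uv}=A_{J_uK_v}=\E\bigl[e^{\ii t\xi_{uv}}\mid J,K\bigr],\qquad
P_r=p\bigl((\alpha_{uv})_{u,v>r}\bigr)\quad(0\le r\le n).
\]
Thus $P_r$ is the normalized permanent of $A$ with rows $J_1,\dots,J_r$ and columns $K_1,\dots,K_r$ deleted. It depends only on these two sets of indices, and $P_0=\varphi(t):=\E e^{\ii tW}$.

\begin{prop}\label{p1}
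Suppose that $n(a+b)=1$. If $|t|\le T:=1/(16\gamma)$ and $r\le\min(3,n)$, then
\[
|P_r|\le m(t):=2e^{-t^2/30}.
\]
\end{prop}

\begin{proof}
Let $D=\xi_{11}+\xi_{22}-\xi_{12}-\xi_{21}$. By \eqref{mom} and Minkowski's inequality,
\[
\E D^2=4a+8b+\frac{4b}{n-1}\ge\frac4n,\qquad \E|D|^3\le(4\beta)^3=\frac{64\gamma}n .
\]
Rows $J_1,J_2$ and columns $K_1,K_2$ form a uniformly chosen block $q$ of $A$, and
\[
|p(q)|^2=\tfrac14|\alpha_{11}\alpha_{22}+\alpha_{12}\alpha_{21}|^2
\le\tfrac12+\tfrac12\operatorname{Re}\bigl(\alpha_{11}\alpha_{22}\overline{\alpha_{12}\alpha_{21}}\bigr)
=\tfrac12+\tfrac12\E[\cos tD\mid J,K].
\]
Since $1-\cos x\ge x^2/2-|x|^3/6$, it follows that
\begin{equation}\label{ybar}
n\bar y\ge\frac n2\,\E(1-\cos tD)\ge t^2-\frac{16}3\gamma|t|^3\ge\frac23t^2 .
\end{equation}
Lemma~\ref{l1} gives $|P_r|\le(2/3)^{t^2/12-3/2}$. This is at most $m(t)$, because $(3/2)^{3/2}<2$ and $\log(3/2)>2/5$.
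\end{proof}

\section{Proof of the main result}\label{sec3}

The permutation sending $J_u$ to $K_u$ for every $u$ is uniform, so we may take $W=\sum_u\xi_{uu}$. Then $\E W=0$ by \eqref{center}, and \eqref{mom} gives
\[
\Var(W)=n\E\xi_{11}^2+n(n-1)\E[\xi_{11}\xi_{22}]=n(a+b),
\]
which is \eqref{var}. From now on, $n(a+b)=1$ and $0\le t\le T$. We write $m=m(t)$.

\medskip\noindent\emph{An identity for $\varphi'$.}
Given $(J_1,K_1)$, the sum $W-\xi_{11}$ is independent of $\xi_{11}$ and has characteristic function $P_1$. By symmetry,
\[
-\ii\varphi'(t)=n\E\bigl[\xi_{11}e^{\ii tW}\bigr]
=n\E\bigl[\xi_{11}(e^{\ii t\xi_{11}}-1)P_1\bigr]+n\E[\xi_{11}P_1].
\]
Expanding $P_1$ along column $K_2$ gives $P_1=\E[\alpha_{22}P_2\mid J_1,K_1,K_2]$. Also, $\E[\xi_{11}-\xi_{12}\mid J,K]$ is a function of $(J_1,K_1,K_2)$. Using \eqref{H} with $H=P_1$, and then these two facts, we get
\[
n\E[\xi_{11}P_1]=(n-1)\E\bigl[(\xi_{11}-\xi_{12})P_1\bigr]
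=(n-1)\E\bigl[(\xi_{11}-\xi_{12})e^{\ii t\xi_{22}}P_2\bigr].
\]
Exchanging $K_1$ and $K_2$ preserves $P_2$ and changes the sign of $\xi_{11}-\xi_{12}$, so $\E[(\xi_{11}-\xi_{12})P_2]=0$. Therefore
\begin{equation}\label{id}
-\ii\varphi'(t)=n\E\bigl[\xi_{11}(e^{\ii t\xi_{11}}-1)P_1\bigr]
+(n-1)\E\bigl[(\xi_{11}-\xi_{12})(e^{\ii t\xi_{22}}-1)P_2\bigr].
\end{equation}

\medskip\noindent\emph{Deleting a row and a column.}
Let $r\in\{1,2\}$, $s=r+1$ and $N=n-r+1$, and let $\mathcal F_r$ be generated by $J_1,\dots,J_r,K_1,\dots,K_r$. Expand the $N\times N$ permanent $P_{r-1}$ along row $J_r$ and column $K_r$, and expand $P_r$ along a random row. This gives
\[
P_{r-1}=\frac1N\alpha_{rr}P_r+\frac{N-1}N\E[\alpha_{rs}\alpha_{sr}P_s\mid\mathcal F_r],\qquad
P_r=\E[\alpha_{ss}P_s\mid\mathcal F_r],
\]
and hence
\begin{equation}\label{step}
P_{r-1}-P_r=\frac1N(\alpha_{rr}-1)P_r+\frac{N-1}N\E\bigl[(\alpha_{rs}\alpha_{sr}-\alpha_{ss})P_s\mid\mathcal F_r\bigr].
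\end{equation}
(If $N=1$, then \eqref{step} holds trivially with the last term omitted.) Conditional expectation contracts the $L^3$ norm, so $\|\alpha_{uv}-1\|_3\le\|e^{\ii t\xi_{uv}}-1\|_3\le t\beta$. Since $|\alpha_{uv}|\le1$, this also gives $\|\alpha_{rs}\alpha_{sr}-\alpha_{ss}\|_3\le3t\beta$. By \eqref{step} and Proposition~\ref{p1}, we have $\|P_{r-1}-P_r\|_3\le3t\beta m$. Thus
\begin{equation}\label{close}
\|P_r-\varphi(t)\|_3\le3rt\beta m\qquad(r=1,2).
\end{equation}

\medskip\noindent\emph{The differential inequality.}
Both expectations in \eqref{id} have the form $\E[G_r(e^{\ii t\xi_{rr}}-1)P_r]$, where $G_1=\xi_{11}$ and $G_2=\xi_{11}-\xi_{12}$, so that $\|G_r\|_3\le r\beta$. Write
\[
(e^{\ii t\xi_{rr}}-1)P_r=\ii t\xi_{rr}\varphi(t)+(e^{\ii t\xi_{rr}}-1-\ii t\xi_{rr})P_r+\ii t\xi_{rr}\bigl(P_r-\varphi(t)\bigr).
\]
By \eqref{mom}, the first summand contributes to the right-hand side of \eqref{id} the amount
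\[
\ii t\varphi(t)\Bigl\{na+(n-1)\Bigl(\frac b{n-1}+b\Bigr)\Bigr\}=\ii t\varphi(t).
\]
For the other two we use $|e^{\ii x}-1-\ii x|\le x^2/2$, Proposition~\ref{p1}, \eqref{close} and H\"older's inequality. Together they contribute at most $r(\frac12+3r)t^2\beta^3m$ in modulus to the $r$th expectation. Since $n\beta^3=\gamma$, we conclude that
\begin{equation}\label{ode}
|\varphi'(t)+t\varphi(t)|\le\Bigl(\frac72+13\Bigr)\gamma t^2m(t)=\frac{33}2\gamma t^2m(t)\qquad(0\le t\le T).
\end{equation}

\medskip\noindent\emph{Smoothing.}
Multiply \eqref{ode} by $e^{t^2/2}$ and integrate, using $\varphi(0)=1$. For $0\le t\le T$, this gives
\begin{equation}\label{cf}
|\varphi(t)-e^{-t^2/2}|\le\frac{33}2\gamma e^{-t^2/2}\int_0^t x^2m(x)e^{x^2/2}\dd x .
\end{equation}
The integral is at most $2t\int_0^t xe^{7x^2/15}\dd x\le\frac{15}7te^{7t^2/15}$, so the right-hand side is at most $\frac{495}{14}\gamma te^{-t^2/30}$. Esseen's smoothing inequality \cite[Section~XVI.3, Lemma~2]{Fe71} states that, for any mean-zero random variable $W$ with characteristic function $\varphi$ and any $T>0$,
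\begin{equation}\label{esseen}
\sup_{z\in\mathbb R}\bigl|\P(W\le z)-\Phi(z)\bigr|
\le\frac2\uppi\int_0^T\frac{|\varphi(t)-e^{-t^2/2}|}t\dd t+\frac{24}{\uppi\sqrt{2\uppi}\,T}.
\end{equation}
With $T=1/(16\gamma)$, the right-hand side is at most
\[
\Bigl(\frac{495}{14}\sqrt{\frac{30}\uppi}+\frac{384}{\uppi\sqrt{2\uppi}}\Bigr)\gamma\le(110+49)\gamma .
\]
This proves \eqref{main} and hence Theorem~\ref{t1}.\qed

\begin{rem}\label{r87}
The constant $160$ can be replaced by $87$. The inequality $1-\cos x\ge x^2/2-|x|^3/10$ (see \cite[Lemma~2.1]{Ro22}) turns \eqref{ybar} into $n\bar y\ge0.6t^2$ for $|t|\le1/(8\gamma)$. As $|P_r|\le1$, Proposition~\ref{p1} then holds with
\[
T=1/(8\gamma),\qquad m(t)=\min\bigl\{1,e^{-0.03(t^2-20)}\bigr\}.
\]
The proof of \eqref{cf} does not depend on the form of $T$ or $m$. Insert \eqref{cf} into \eqref{esseen} and exchange the integrals. The first term of \eqref{esseen} is then at most $(33\gamma/\uppi)\int_0^\infty m(x)w(x)\dd x$, where
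\[
w(x)=x^2e^{x^2/2}\int_x^\infty\frac{e^{-t^2/2}}t\dd t
=1-\int_0^\infty\frac{2ue^{-u}}{x^2+2u}\dd u\le1-\frac2{x^2+4}.
\]
Here we substituted $t^2=x^2+2u$ and applied Jensen's inequality with the density $ue^{-u}$. Hence
\[
\int_0^\infty m(x)w(x)\dd x\le\sqrt{20}-\arctan\sqrt5+e^{0.6}\sqrt{\uppi/0.03}\,\bigl(1-\Phi(\sqrt{1.2})\bigr)<5.9,
\]
and $33\cdot5.9/\uppi+192/(\uppi\sqrt{2\uppi})<87$.
\end{rem}

\end{document}
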